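\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\gl{\mathfrak{gl}}
\def\sla{\mathfrak{sl}}
\def\Sg{\mathfrak{S}}
\def\U{\mathrm{U}}
\def\Y{\mathrm{Y}}
\def\He{\mathrm{H}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\gr{\operatorname{gr}}
\def\tr{\operatorname{tr}}
\def\arc#1{\langle #1\rangle}

\begin{document}

\title{Extensions between irreducible representations\\ of the Yangian of $\sla_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute $\Ext^1$ between any two irreducible finite-dimensional
representations of the Yangian of $\sla_2$, and of the corresponding quantum
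loop algebra. For the Yangian of any simple Lie algebra we also show that only
finitely many Ext groups between two finite-dimensional representations are
non-zero, and we find their Euler characteristic.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The irreducible finite-dimensional modules of the Yangian $\Y(\sla_2)$ have
been known since the works of Tarasov \cite{T}, Drinfeld \cite{D2}, and Chari
and Pressley \cite{CP1}. They are labelled by monic polynomials $P$. The module
$V(P)$ is a tensor product of evaluation modules, and its factors can be read
from the roots of $P$. The same holds for the quantum loop algebra of $\sla_2$
away from roots of unity. Neither category is semisimple, so the next problem
is to find the spaces
\begin{equation}\label{problem}
\Ext^1(V(P),V(P'))\,.
\end{equation}

For current and loop Lie algebras the corresponding problem was solved by
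Kodera \cite{K}. Less is known in the quantum case. The blocks were described by
Etingof and Moura \cite{EM} and by Chari and Moura \cite{CM}. The case $P=P'$
was studied by Chari, Moura and Young \cite{CMY}. For $\sla_2$ they proved that
the space of self-extensions is one-dimensional exactly for the non-trivial
evaluation modules. More recently Brito and Chari \cite{BC} found all
homomorphisms between Weyl modules in type $A$. To our knowledge the spaces
\eqref{problem} have not been determined in general, even for $\sla_2$.

The main goal of this article is to determine all of them. We draw each tensor
factor of $V(P)$ as an arc. Then $V(P)$ becomes a diagram of arcs without
crossings. Theorem \ref{main} says that for $P\neq P'$ the space
\eqref{problem} is non-zero exactly when one diagram is obtained from the other
by a single surgery, which replaces two nested arcs by two arcs lying side by
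side. The space is then one-dimensional, and the extension is itself a tensor
product of evaluation modules. For $P=P'$ the dimension is the number of arcs.
The answer differs from the classical one. For instance, the highest weights of
two modules with a non-trivial extension can be arbitrarily far apart.

Our proof uses the functor of Drinfeld \cite{D1} from modules of the degenerate
affine Hecke algebra of $\gl_N$. For $N>2$ this functor annihilates some
irreducible modules, so it need not preserve $\Ext^1$. However, the higher of
our two modules always comes from a spherical module of the Hecke algebra. A
theorem of Jacquet and Shalika \cite{JS} allows us to list all irreducible
modules which extend a spherical one, and the functor annihilates none of them.
The use of standard modules for computing first extensions over Hecke algebras
is a known method; see Chan \cite{C}. For other results on the Hecke side see
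\cite{CZ,OS}. In particular, for tempered modules our Proposition \ref{self}
follows from the work of Opdam and Solleveld \cite{OS}.

A second goal is to control the higher extensions, now for any simple Lie
algebra $\g$. We lift to the Yangian the resolution supplied by the theorem of
Garland and Lepowsky \cite{GL}. By a result of Kostant \cite{Ko} the Euler form
is then a product of two character values. We do not compute the individual
higher Ext groups, nor the groups $\Ext^1$ for $\g\neq\sla_2$.

In Section 1 we fix the notation and state the known results that we need.
Section 2 describes the first extensions, and Section 3 deals with the higher
ones. The proofs are given in Section 4.

\section{Basic facts}

\subsection{}

The Yangian $\Y(\gl_2)$ is generated over $\CC$ by the coefficients of the series
$T_{ij}(u)=\delta_{ij}+\sum_{r\ge1}T_{ij}^{(r)}u^{-r}$ with $i,j=1,2$, subject to
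$$
(u-v)\,[T_{ij}(u),T_{kl}(v)]=T_{kj}(u)T_{il}(v)-T_{kj}(v)T_{il}(u)\,.
$$
Its comultiplication maps $T_{ij}(u)$ to $\sum_kT_{ik}(u)\otimes T_{kj}(u)$.
We refer to \cite{M} for the following facts. The algebra $\Y(\gl_2)$ is the
tensor product of its centre and of the Hopf subalgebra $\Y=\Y(\sla_2)$. The
centre is generated by the coefficients of a group-like series. Setting
$\deg T_{ij}^{(r)}=r-1$ gives filtrations with $\gr\Y(\gl_2)=\U(\gl_2[t])$ and
$\gr\Y=\U(\sla_2[t])$. The algebra $\Y$ contains the standard basis $e,f,h$ of
$\sla_2$. By a \emph{weight} of a $\Y$-module we mean an eigenvalue of $h$.

An irreducible finite-dimensional $\Y(\gl_2)$-module has a highest vector. On
this vector $T_{11}(u)T_{22}(u)^{-1}$ acts as $P(u+1)/P(u)$ for a monic
polynomial $P$. The restriction to $\Y$ is irreducible, has highest weight
$\deg P$, and depends only on $P$. Denote it by $V(P)$. These modules are
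pairwise non-isomorphic and exhaust the irreducible finite-dimensional
$\Y$-modules. The anti-automorphism $T_{ij}(u)\mapsto T_{ji}(u)$ defines a
duality which fixes every $V(P)$ and reverses tensor products. Hence
\begin{equation}\label{sym}
\Ext^1_\Y(V(P),V(P'))\cong\Ext^1_\Y(V(P'),V(P))\,.
\end{equation}

\subsection{}

For $p,q\in\CC$ write $p<q$ if $q-p$ is a positive integer. Such a pair is an
\emph{arc} $\arc{p,q}$. Its \emph{string} is the sequence $p+1,\ldots,q-1$. The
arc is \emph{trivial} if $q=p+1$. Let $V\arc{p,q}$ be the symmetric power
$S^{\,q-p-1}(\CC^2)$ on which
$$
T_{ij}(u)\mapsto\delta_{ij}+\frac{E_{ij}}{u-q+1}\,.
$$
This \emph{evaluation module} has dimension $q-p$. The roots of its polynomial
form the string of the arc. Two arcs \emph{cross} if they have the form
$\arc{p,r}$ and $\arc{q,s}$ with $p<q<r<s$.

A \emph{diagram} is a finite multiset of non-trivial arcs. Any trivial arc
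arising in a construction is to be omitted. The \emph{content} of a diagram is
the multiset union of its strings. We always list the arcs
$\arc{p_1,q_1},\ldots,\arc{p_k,q_k}$ of a diagram $D$ so that the pairs
$(\operatorname{Re}p_i,\operatorname{Re}q_i)$ weakly decrease in the
lexicographic order. Put
$$
V(D)=V\arc{p_1,q_1}\otimes\ldots\otimes V\arc{p_k,q_k}\,.
$$

\begin{prop}[\cite{CP1,T}]\label{cp}
(i) The $\Y$-module $V(D)$ is irreducible if and only if no two arcs of $D$ cross.

(ii) For any monic $P$ there is a unique diagram $D(P)$ without crossings whose
content is the multiset of roots of $P$. We have $V(P)\cong V(D(P))$.

(iii) The Grothendieck ring of finite-dimensional $\Y$-modules is commutative.
For $p<q<r<s$ we have in this ring
$$
[V\arc{p,r}]\,[V\arc{q,s}]=[V\arc{p,s}]\,[V\arc{q,r}]+[V\arc{p,q}]\,[V\arc{r,s}]\,.
$$
\end{prop}

\subsection{}

The degenerate affine Hecke algebra $\He=\He_N$ is generated by the symmetric
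group $\Sg_N$ and by commuting elements $x_1,\ldots,x_N$. For the adjacent
transpositions $\sigma_a$ we have
$$
x_{a+1}=\sigma_ax_a\sigma_a+\sigma_a
\qquad\text{and}\qquad
\sigma_ax_b=x_b\sigma_a\quad\text{if}\quad b\neq a,a+1\,.
$$
Its centre is the ring $\Lambda$ of symmetric polynomials in $x_1,\ldots,x_N$.
The algebra $\He$ is finite over $\Lambda$. So it is Noetherian, and its
irreducible modules are finite-dimensional. An $\He$-module is \emph{spherical}
if it has a non-zero $\Sg_N$-invariant vector.

Let $D$ be a diagram whose strings have lengths $n_1,\ldots,n_k$ with sum $N$.
Take the subalgebra $\He_D=\He_{n_1}\otimes\ldots\otimes\He_{n_k}$ of $\He$.
Let $\CC_D$ be the one-dimensional $\He_D$-module where the permutations act
trivially, and where the eigenvalues of $x_1,\ldots,x_N$ form the concatenation
of the strings of $D$. Define the coinduced module
$$
M(D)=\Hom_{\He_D}(\He,\CC_D)\,.
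$$
Its space of $\Sg_N$-invariants is one-dimensional. The ring $\Lambda$ acts on it
by evaluation at the content of $D$. The joint eigenvalues of $x_1,\ldots,x_N$ on
$M(D)$, counted with multiplicities, are the shuffles of the strings of $D$.

An \emph{uncrossing} replaces two arcs $\arc{p,r},\arc{q,s}$ with $p<q<r<s$ by
$\arc{p,s},\arc{q,r}$. It preserves the content. Repeated uncrossings end at the
diagram without crossings which has the given content.

\begin{prop}[\cite{JS,R,Z}]\label{hecke}
(i) The socle $L(D)$ of $M(D)$ is irreducible. The modules $L(D)$ are pairwise
non-isomorphic and exhaust the irreducible $\He$-modules.

(ii) The module $L(D')$ is a composition factor of $M(D)$ if and only if $D'$ is
obtained from $D$ by a sequence of uncrossings, possibly empty. The factor
$L(D)$ occurs once.

(iii) The module $M(D)$ has a unique maximal submodule, and the quotient by it
is spherical.
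\end{prop}

Parts (i) and (ii) are due to Zelevinsky \cite{Z}; see also Rogawski \cite{R}.
Part (iii) is the theorem of Jacquet and Shalika \cite{JS} that a standard module
of the $p$-adic group $\mathrm{GL}_N$ embeds into its space of Whittaker
functions, and therefore has an irreducible generic socle. To get our form of
it, pass to the dual module and apply the Iwahori--Matsumoto involution, which
exchanges generic and spherical modules. All three statements are carried over
to $\He$ by the equivalences of Borel \cite{B} and Lusztig \cite{L}.

\section{First extensions}

\subsection{}

Let $P$ and $P'$ be monic polynomials. Write $P\to P'$ if there are numbers
$p<q<r<s$ and a diagram $D_0$ such that
\begin{equation}\label{move}
D(P)=D_0+\arc{p,s}+\arc{q,r}
\qquad\text{and}\qquad
D(P')=D_0+\arc{p,q}+\arc{r,s}\,.
\end{equation}
Here the sum is the union of multisets, and any of the arcs
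$\arc{p,q},\arc{q,r},\arc{r,s}$ may be trivial. Note that the definition
requires both diagrams to have no crossings. If $P\to P'$ then
$\deg P-\deg P'=2(r-q)$.

\begin{theorem}\label{main}
(i) The dimension of\/ $\Ext^1_\Y(V(P),V(P))$ is the number of arcs of $D(P)$,
counted with multiplicities.

(ii) If $P\to P'$ or $P'\to P$, then $\Ext^1_\Y(V(P),V(P'))$ is one-dimensional.

(iii) For all other pairs $P\neq P'$ we have $\Ext^1_\Y(V(P),V(P'))=0$.
\end{theorem}

The proof occupies Subsections \ref{s1} to \ref{s6}. It also gives a realization
of the extensions.

\begin{corollary}\label{real}
Suppose that \eqref{move} holds, and put $D=D_0+\arc{p,r}+\arc{q,s}$. There is a
non-split exact sequence of\/ $\Y$-modules
$$
0\to V(P')\to V(D)\to V(P)\to0\,.
$$
Every indecomposable finite-dimensional $\Y$-module of length two with
non-isomorphic composition factors is a tensor product of evaluation modules.
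\end{corollary}

\subsection{}

Take $P'=1$ in Theorem \ref{main}. We find that the irreducible modules which
extend the trivial one are exactly
$$
V\arc{p,s}\otimes V\arc{p+1,s-1}\qquad\text{where}\qquad s-p=3,4,\ldots\,.
$$
For $s-p=3$ this is the three-dimensional evaluation module. For the Lie algebra
$\sla_2[t]$ only the three-dimensional modules occur \cite{K}.

The \emph{Weyl module} $W(P)$ is the largest finite-dimensional $\Y$-module
generated by a highest vector with the polynomial $P$. The next corollary
describes a minimal set of relations which define $V(P)$ as its quotient.

\begin{corollary}\label{weyl}
The largest semisimple quotient of the kernel of\/ $W(P)\to V(P)$ is the direct
sum of the modules $V(P')$ with $P\to P'$, each taken once.
\end{corollary}

For example, let $P=u(u-1)^2(u-2)$. Then $D(P)=\arc{-1,3}+\arc{0,2}$, and
$P\to P'$ only for $P'=1$. Here $W(P)$ also has two composition factors of
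dimension three, but neither of them extends $V(P)$.

\subsection{}

Let $v\in\CC^*$ not be a root of unity. The irreducible finite-dimensional
modules of type~1 of the quantum loop algebra $\U_v(L\sla_2)$ are labelled by
finite multisets in $\CC^*$. For $p,q\in\CC^*$ write $p<q$ if $q/p$ is a positive
power of $v^2$. The string of $\arc{p,q}$ now consists of all $z$ with $p<z<q$.
The definitions of $D(P)$ and of $P\to P'$ remain the same.

\begin{corollary}\label{quantum}
Theorem \ref{main} holds for the finite-dimensional\/ $\U_v(L\sla_2)$-modules of
type~1.
\end{corollary}

Corollaries \ref{weyl} and \ref{quantum} are proved in Subsection \ref{s7}.

\section{Higher extensions}

\subsection{}

Now let $\g$ be any complex simple Lie algebra. Its Yangian $\Y(\g)$ is a
filtered Hopf algebra with $\gr\Y(\g)=\U(\g[t])$. The component of degree zero is
the Hopf subalgebra $\U(\g)$. In this section $\Ext^k$ is taken in the category
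of those $\Y(\g)$-modules which are sums of finite-dimensional $\g$-modules. For
$k=1$ and finite-dimensional modules this is the usual space of extensions.

Let $H_k$ be the $k$th homology of the Lie algebra $t\g[t]$ with trivial
coefficients. Identify the Cartan subalgebra with its dual by the invariant form
for which the long roots have square length $2$. Let $\rho$ be the half-sum of
the positive roots and let $h^\vee$ be the dual Coxeter number. Take the element
$c=\exp(2\pi i\rho/h^\vee)$ of the simply connected group of $\g$. We need two
known facts.

By Garland and Lepowsky \cite{GL}, each $\g$-module $H_k$ is finite-dimensional
and their direct sum is multiplicity free. By Kostant \cite{Ko}, the trace of $c$
on an irreducible finite-dimensional $\g$-module is $(-1)^k$ if this module
occurs in $H_k$, and is zero if it occurs in none of them.

\begin{theorem}\label{higher}
Let $V$ and $V'$ be finite-dimensional $\Y(\g)$-modules. The spaces
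$\Ext^k(V,V')$ are the cohomology of a complex with the terms
$\Hom_\g(H_k\otimes V,V')$. In particular their direct sum is finite-dimensional,
and
$$
\sum_{k\ge0}(-1)^k\dim\Ext^k(V,V')=\tr_V(c)\,\tr_{V'}(c)\,.
$$
\end{theorem}

We prove this theorem in Subsection \ref{s8}.

\subsection{}

For $\g=\sla_2$ the module $H_k$ is irreducible of dimension $2k+1$, and
$c=\operatorname{diag}(i,-i)$. Hence $\Ext^k(V(P),V(P'))=0$ whenever
$2k>\deg P+\deg P'$. The Euler characteristic is $(-1)^{(\deg P+\deg P')/2}$ if
all strings of $D(P)$ and $D(P')$ have even length. Otherwise it is zero.

\section{The proofs}

\subsection{}\label{s1}

We begin with the Drinfeld functor \cite{D1}; see also \cite{A}. We use invariants
rather than the more customary coinvariants, so we give the details. Put
$C=(\CC^2)^{\otimes N}$, and let $E_{ij}^{(a)}$ be the matrix unit acting in the
$a$th factor. Let $M$ be an $\He$-module. Since the elements $x_a$ commute,
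$\Y(\gl_2)$ acts on $M\otimes C$ by
\begin{equation}\label{act}
T_{ij}(u)\mapsto\sum_{k_1,\ldots,k_{N-1}}
\Bigl(\delta_{ik_1}+\frac{E^{(1)}_{ik_1}}{u-x_1}\Bigr)\cdots
\Bigl(\delta_{k_{N-1}j}+\frac{E^{(N)}_{k_{N-1}j}}{u-x_N}\Bigr)\,.
\end{equation}
This action preserves the subspace of diagonal invariants
$$
F(M)=(M\otimes C)^{\Sg_N}.
$$
It suffices to check this for two adjacent factors, so let $N=2$. The operator
$\sum_kE^{(1)}_{ik}E^{(2)}_{kj}$ is $E^{(1)}_{ij}$ times the flip of the two
factors. On the invariants the flip acts as $\sigma_1\in\He$. So on them
\eqref{act} multiplied by the central element $(u-x_1)(u-x_2)$ acts as
$$
\delta_{ij}(u-x_1)(u-x_2)+(u-\sigma_1x_1\sigma_1)E^{(1)}_{ij}+(u-x_1)E^{(2)}_{ij}\,.
$$
This operator commutes with the diagonal action of $\sigma_1$, as required.

The functor $F$ is exact. For a diagram of one arc $\arc{p,q}$ it yields the
module $V\arc{p,q}$, as one sees from the highest vector. For any $D$,
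evaluation at $1\in\He$ gives a map $M(D)\to\CC_D$ which commutes with all $x_a$.
It identifies $F(M(D))$ with the invariants of
$\Sg_{n_1}\times\ldots\times\Sg_{n_k}$ in $\CC_D\otimes C$. Therefore
\begin{equation}\label{fm}
F(M(D))\cong V(D)\,.
\end{equation}

\begin{lemma}\label{functor}
(i) Every $\Y(\gl_2)$-submodule of $F(M)$ equals $F(M')$ for a submodule
$M'\subset M$.

(ii) If $L$ is irreducible then $F(L)$ is irreducible or zero. If $F(L)\neq0$,
it determines $L$ up to isomorphism. Every irreducible quotient of any
$\Y(\gl_2)$-module $F(M)$ has the form $F(L)$.

(iii) Let $K$ be a finitely generated $\He$-module with no irreducible quotient
annihilated by $F$. Let $L$ be irreducible with $F(L)\neq0$. Then
$$
\Hom_\He(K,L)\cong\Hom_{\Y(\gl_2)}(F(K),F(L))\,.
$$
\end{lemma}

\begin{proof}
We have $F=\Hom_\He(R,-)$ for the finitely generated projective module
$R=\He\otimes_{\CC\Sg_N}C^*$. The action \eqref{act} is natural in $M$. So it
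comes from a homomorphism of $\Y(\gl_2)$ to the algebra
$S=\End_\He(R)^{\rm op}$. We claim that this homomorphism is onto. Filter $S$ by
the degree in $x_1,\ldots,x_N$. Then
$$
\gr S=(B^{\otimes N})^{\Sg_N}\qquad\text{where}\qquad B=\End(\CC^2)[x]\,.
$$
The image of $T_{ij}^{(r+1)}$ has the symbol $\sum_ax_a^rE_{ij}^{(a)}$. For any
unital complex algebra $B$, the sums $\sum_ab^{(a)}$ with $b\in B$ generate
$(B^{\otimes N})^{\Sg_N}$. This proves the claim.

Parts (i) and (ii) are now the usual properties of the functor $\Hom_\He(R,-)$ to
$S$-modules. For (iii) consider the natural map $R\otimes_SF(K)\to K$. Its kernel
and cokernel are annihilated by $F$. The cokernel is finitely generated and has
no irreducible quotient by our assumption, so it is zero. The kernel has no
non-zero map to $L$. Hence
$\Hom_\He(K,L)=\Hom_\He(R\otimes_SF(K),L)=\Hom_S(F(K),F(L))$.
\end{proof}

\subsection{}\label{s2}

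Until the end of Subsection \ref{s6} we fix a monic polynomial $P$ of degree $N$,
and put
$$
\Pi=M(D(P))\,.
$$
By Proposition \ref{hecke} this module is irreducible and spherical. By
\eqref{fm} the $\Y$-module $F(\Pi)$ is $V(P)$. Here we find the other irreducible
$\He$-modules which extend $\Pi$.

\begin{lemma}\label{vanish}
If $D\neq D(P)$ then $\Ext^j_\He(\Pi,M(D))=0$ for all $j\ge0$.
\end{lemma}

\begin{proof}
These spaces equal $\Ext^j_{\He_D}(\Pi,\CC_D)$. Suppose that one of them is not
zero. Then the central character of the $\He_D$-module $\CC_D$ occurs in $\Pi$.
So some shuffle of the strings of $D(P)$ splits into consecutive blocks, where
the $i$th block is a rearrangement of the string of the $i$th arc
$\arc{p_i,q_i}$ of $D$. In particular $D$ and $D(P)$ have the same content.

For $a\le b$ let $r_{ab}(D)$ be the number of strings of $D$ which contain both
$a$ and $b$. Take a string of $D(P)$ which contains $a$ and $b$. Suppose that in
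our shuffle its entry $a$ lies in the $i$th block and its entry $b$ lies in the
$j$th block. Then $i\le j$, so $p_j\le p_i<a$ by our ordering of the arcs. Thus
the $j$th string of $D$ contains $a$ and $b$. Different strings of $D(P)$ give
different $j$, because a block contains $b$ at most once. Hence
$r_{ab}(D(P))\le r_{ab}(D)$.

An uncrossing never decreases $r_{ab}$, so the opposite inequality holds as well.
The numbers $r_{ab}$ determine the diagram. Therefore $D=D(P)$.
\end{proof}

\begin{prop}\label{neighbours}
Let $L\not\cong\Pi$ be an irreducible $\He$-module with $\Ext^1_\He(\Pi,L)\neq0$.
Then this space is one-dimensional, and the $\Y$-module $F(L)$ is $V(P')$ for
some $P'$ with $P\to P'$. In particular $F(L)\neq0$.
\end{prop}

\begin{proof}
Write $L=L(D)$. By Lemma \ref{vanish},
$$
\Ext^1_\He(\Pi,L)\cong\Hom_\He(\Pi,M(D)/L)\,.
$$
So there is a submodule $M'\subset M(D)$ containing $L$ such that $M'/L\cong\Pi$.
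The module $M'$ is spherical, hence it contains the line of $\Sg_N$-invariants of
$M(D)$. By Proposition \ref{hecke}(iii) this line generates $M(D)$. Thus
$M(D)/L\cong\Pi$, and our space is one-dimensional.

Since $M(D)$ has the factor $\Pi$ and $D\neq D(P)$, the diagram $D$ has a
crossing. Write $D=D_0+\arc{p,r}+\arc{q,s}$ with $p<q<r<s$. Its uncrossing labels
a composition factor of $M(D)$ other than $L$. Hence
$D(P)=D_0+\arc{p,s}+\arc{q,r}$. Put $D'=D_0+\arc{p,q}+\arc{r,s}$. By \eqref{fm}
and Proposition \ref{cp}(iii),
$$
[F(L)]=[V(D)]-[V(P)]=[V(D')]\,.
$$
So $F(L)$ is not zero. By Lemma \ref{functor}(ii) it is irreducible over
$\Y(\gl_2)$, and hence over $\Y$. Thus $V(D')$ is irreducible, and $D'$ has no
crossings by Proposition \ref{cp}(i). This gives \eqref{move}.
\end{proof}

\subsection{}\label{s3}

Next we count the self-extensions of $\Pi$.

\begin{prop}\label{self}
The dimension of\/ $\Ext^1_\He(\Pi,\Pi)$ is the number $k$ of arcs of $D(P)$.
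\end{prop}

\begin{proof}
In this proof $D=D(P)$. Let $m_\alpha$ be the multiplicity of an arc $\alpha$ in
$D$. Let $X$ be the direct summand of the $\He_D$-module $\Pi$ which has the
generalized central character of $\CC_D$. Then
\begin{equation}\label{frob}
\Ext^j_\He(\Pi,\Pi)\cong\Ext^j_{\He_D}(X,\CC_D)\,.
\end{equation}

The joint eigenvalues on $X$ are the shuffles whose $i$th block is a rearrangement
of the $i$th string, for every $i$. Take such a shuffle. The entry $q_1-1$ of its
first block comes from the string of some arc $\arc{p,q}$, and $q\ge q_1$. All
earlier entries of that string lie in the first block too, so $p\ge p_1$. By our
ordering $\arc{p,q}=\arc{p_1,q_1}$, and this string fills the first block in
increasing order. The same argument applies to the next blocks in turn. Hence
$\dim X=\prod_\alpha m_\alpha!$ and the only joint eigenvalue on $X$ is that of
$\CC_D$. An irreducible $\He_D$-module with this single eigenvalue is $\CC_D$,
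because the characters of irreducible modules are linearly independent. So all
composition factors of $X$ are $\CC_D$.

Consider any $\He_D$-module of finite length with all composition factors $\CC_D$.
The permutations act on it trivially. The variables $x_a$ of the $i$th block
then act as $p_i+1+z_i,\ldots,q_i-1+z_i$ for commuting nilpotent operators
$z_1,\ldots,z_k$. Conversely, any such operators define an $\He_D$-module. So
for $j=0,1$ we may compute \eqref{frob} over the ring $A=\CC[z_1,\ldots,z_k]$.
For $j=0$ we find that $X$ is cyclic. Write $X=A/I$.

The polynomial $\prod_a(u-x_a)$ has central coefficients and acts on $\Pi$ as
$P(u)$. Comparing its values at $u+1$ and $u$ gives the following equality of
polynomials over the local ring $A/I$:
$$
\prod_{i=1}^k(u-p_i-z_i)(u-q_i+1)=\prod_{i=1}^k(u-p_i)(u-q_i+1-z_i)\,.
$$
We never have $p_j=q_i-1$, for otherwise the two arcs would cross. By Hensel's
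lemma, the monic factors of the two sides which belong to any given complex root
are equal. Put $g_\alpha=\prod_i(1-z_iy)$, where $y$ is a variable and the product
is over all $i$ with $\arc{p_i,q_i}=\alpha$. We have shown that in $(A/I)[y]$ the
product of the $g_\alpha$ over the distinct arcs with a given left end is $1$.
The same holds for a given right end.

Form the bipartite graph whose vertices are the left ends and, separately, the
right ends, and whose edges are the distinct arcs of $D$. It has no cycles.
Indeed, a shortest arc $\arc{q,r}$ of a cycle would have neighbours $\arc{q,s}$
and $\arc{p,r}$ with $p<q<r<s$, and these two cross. Removing the leaves of the
graph one at a time, we get $g_\alpha=1$ for every $\alpha$.

Thus $I$ contains the ideal $J$ generated by the elementary symmetric polynomials
in each group of $m_\alpha$ variables. Since
$\dim A/J=\prod_\alpha m_\alpha!=\dim X$, we have $I=J$. The $k$ generators of
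$J$ form a regular sequence. Therefore $\Ext^1_A(A/J,\CC)=\Hom_A(J,\CC)$ has
dimension $k$.
\end{proof}

\subsection{}\label{s4}

Take the projective $\He$-module
$Q=\He\otimes_{\CC\Sg_N}\CC=\CC[x_1,\ldots,x_N]$, where $\CC$ is the trivial
$\Sg_N$-module. Put $W=F(Q)$ and $w=1\otimes e_1^{\otimes N}\in W$, where
$e_1\in\CC^2$ is the first basis vector. The ring $\Lambda$ acts on $W$ by
endomorphisms, and the subspace of weight $N$ in $W$ is $\Lambda w$.

\begin{lemma}\label{global}
Let $E$ be a finite-dimensional $\Y$-module whose weights do not exceed $N$. Then
$\varphi\mapsto\varphi(w)$ identifies $\Hom_\Y(W,E)$ with the subspace of weight
$N$ in $E$.
\end{lemma}

\begin{proof}
Let $W'$ be the quotient of $\Y$ by the left ideal generated by $h-N$, by
$f^{N+1}$, and by all elements of positive weight. The lemma clearly holds with
$W'$ in place of $W$. The assignment $1\mapsto w$ defines a map of filtered
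modules $W'\to W$.

The $\sla_2[t]$-module $\gr W'$ is a quotient of the global Weyl module $G$. The
latter is generated by one vector, with the relations that it is annihilated by
$h-N$, by $f^{N+1}$ and by all $e\,t^r$. The composition
$$
G\to\gr W'\to\gr W=(\CC^2[x]^{\otimes N})^{\Sg_N}
$$
maps the generator to $e_1^{\otimes N}$. This map is known to be an isomorphism
\cite{CP2,FL}. Hence $\gr W'\to\gr W$ is an isomorphism, and so is $W'\to W$.
\end{proof}

\subsection{}\label{s5}

We now prove parts (i) and (iii) of Theorem \ref{main}, and the upper bound in
(ii). By \eqref{sym} we may assume that $\deg P'\le N$. Write $V=V(P)$ and
$V'=V(P')$.

The invariant vector of $\Pi$ defines an exact sequence $0\to K\to Q\to\Pi\to0$.
For an irreducible module $L$ the space $\Hom_\He(Q,L)$ is the space of
$\Sg_N$-invariants of $L$. Since $Q$ is projective, we get
\begin{equation}\label{kl}
\Hom_\He(K,L)\cong\Ext^1_\He(\Pi,L)
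\qquad\text{if $L\cong\Pi$ or if $L$ is not spherical.}
\end{equation}
A module annihilated by $F$ is not spherical. So by Proposition \ref{neighbours}
and \eqref{kl}, the module $K$ satisfies the assumption of Lemma
\ref{functor}(iii). Applying $F$ gives the exact sequence
\begin{equation}\label{seq}
0\to F(K)\to W\to V\to0\,.
\end{equation}

First suppose that $\deg P'=N$ and $P'\neq P$. Let $E$ be an extension with the
submodule $V'$ and the quotient $V$. By Lemma \ref{global} the space
$\Hom_\Y(W,E)$ is two-dimensional. The ring $\Lambda$ acts on it with two
different characters, given by the roots of $P$ and of $P'$. Let $\varphi$ be an
eigenvector for the first character. Its image maps onto $V$. The subspace of
weight $N$ in this image is the line $\varphi(\Lambda w)$, so the image is not
all of $E$. Hence the extension splits.

Now suppose that $\deg P'<N$ or $P'=P$. By Lemma \ref{global} every homomorphism
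$W\to V'$ vanishes on $F(K)$. By the same lemma the map $W\to V$ lifts to any
extension with the submodule $V'$ and the quotient $V$. Thus the connecting map of
\eqref{seq} is an isomorphism
\begin{equation}\label{conn}
\Hom_\Y(F(K),V')\cong\Ext^1_\Y(V,V')\,.
\end{equation}
A central element $z$ of $\Y(\gl_2)$ acts on the sequence \eqref{seq} by
endomorphisms, and on $V=F(\Pi)$ it acts by a scalar $\chi(z)$. Since the
connecting map is natural, $\varphi\circ z=\chi(z)\varphi$ for every $\varphi$
in the left hand side of \eqref{conn}. Extend $V'$ to a $\Y(\gl_2)$-module by
letting the centre act via $\chi$. Then
$$
\Ext^1_\Y(V,V')\cong\Hom_{\Y(\gl_2)}(F(K),V')\,.
$$

If $P'=P$ then $V'=F(\Pi)$. By Lemma \ref{functor}(iii) and \eqref{kl} the last
space is then $\Ext^1_\He(\Pi,\Pi)$. So part (i) follows from Proposition
\ref{self}.

Let $\deg P'<N$ and suppose that the last space is not zero. By Lemma
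\ref{functor}(ii) we have $V'\cong F(L)$ for an irreducible $L$. The module $L$
is not spherical, since $N$ is not a weight of $V'$. By Lemma \ref{functor}(iii)
and \eqref{kl},
$$
\Ext^1_\Y(V,V')\cong\Ext^1_\He(\Pi,L)\,.
$$
By Proposition \ref{neighbours} this space is one-dimensional and $P\to P'$.

\subsection{}\label{s6}

It remains to construct a non-split extension when $P\to P'$. Define $D$ as in
Corollary \ref{real}. By Proposition \ref{cp} the $\Y$-module $V(D)$ has exactly
two composition factors, namely $V(P)$ and $V(P')$. The centre of $\Y(\gl_2)$
acts on $V(D)$ by scalars, so every $\Y$-submodule is a $\Y(\gl_2)$-submodule.

The only spherical composition factor of $M(D)$ is $\Pi$. Let $M'$ be the
unique maximal submodule of $M(D)$, so that $M(D)/M'\cong\Pi$. By \eqref{fm} and
Lemma \ref{functor}(i), every proper submodule of $V(D)$ lies in $F(M')$. The
quotient by $F(M')$ is $V(P)$. This gives the non-split sequence of Corollary
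\ref{real} and completes the proof of Theorem \ref{main}.

Since the space of extensions is one-dimensional, every non-split extension with
the submodule $V(P')$ and the quotient $V(P)$ has its middle term isomorphic to
$V(D)$. The extension in the opposite direction is dual to it. So it is the same
tensor product taken in the reverse order. This proves Corollary \ref{real}.

\subsection{}\label{s7}

Let $J$ be the kernel of $W(P)\to V(P)$. Its composition factors $V(P')$ have
$\deg P'<\deg P$. For such $P'$ there is no non-zero map $W(P)\to V(P')$.
Further, by the universal property of $W(P)$, its map onto $V(P)$ lifts to any
extension with the submodule $V(P')$ and the quotient $V(P)$. Hence
$\Hom_\Y(J,V(P'))\cong\Ext^1_\Y(V(P),V(P'))$. Corollary \ref{weyl} now follows
from Theorem \ref{main}.

For Corollary \ref{quantum} write $v=e^{\pi i\hbar}$, so that
$\hbar\notin\mathbb Q$. Rescale the spectral parameter of the Yangian so that the
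step of the strings is $\hbar$. Let $\Sigma\subset\CC$ be stable under the shifts
by $\pm\hbar/2$, and suppose that no two of its elements differ by a non-zero
integer. Consider the finite-dimensional $\Y$-modules such that the polynomials
of all their composition factors have roots in $\Sigma$. Gautam and Toledano
Laredo \cite{GT} proved that this category is equivalent to the similarly defined
category of $\U_v(L\sla_2)$-modules with roots in $\exp(2\pi i\Sigma)$. On the
irreducible modules the equivalence exponentiates the roots. Both categories are
closed under extensions. Any two irreducible modules of type~1 belong to the
second category for a suitable $\Sigma$. The corollary follows.

\subsection{}\label{s8}

Finally we prove Theorem \ref{higher}. Consider the minimal graded free
resolution of the trivial module of $\U(t\g[t])$. By complete reducibility it can
be chosen $\g$-equivariant. It is then a resolution of $\CC$ by the graded
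$\g[t]$-modules $\U(\g[t])\otimes_{\U(\g)}H_k$. Put
$$
X_k=\Y(\g)\otimes_{\U(\g)}H_k\,,
$$
and filter this module by using the filtration of $\Y(\g)$ and the grading of
$H_k$. By the Poincar\'e--Birkhoff--Witt theorem, $\gr X_k$ is the $k$th term of
the graded resolution.

We lift the differentials by induction, starting from the counit $X_0\to\CC$.
Suppose that we have a filtered complex $X_{k-1}\to\ldots\to X_0\to\CC\to0$ which
lifts the corresponding part of the graded resolution. The filtrations are
exhaustive and bounded below. So this complex is exact, and for the kernel $Z$ of
its first map the space $\gr Z$ is the kernel of the graded map. By complete
reducibility, the map $H_k\to\gr Z$ lifts to a filtered map of $\g$-modules
$H_k\to Z$. This defines the next differential $X_k\to X_{k-1}$. We obtain a
resolution of the trivial $\Y(\g)$-module.

The modules $X_k\otimes V$ are sums of finite-dimensional $\g$-modules, and they
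form a resolution of $V$. For any module $V'$ in our category,
$$
\Hom_{\Y(\g)}(X_k\otimes V,V')\cong\Hom_{\Y(\g)}(X_k,V'\otimes V^*)
\cong\Hom_\g(H_k\otimes V,V')\,.
$$
The last space is an exact functor of $V'$. So the resolution is projective, and
we get the required complex.

For a finite-dimensional $V'$ only finitely many of its terms are non-zero,
because each irreducible $\g$-module occurs in at most one $H_k$. By the theorem
of Kostant, the alternating sum of their dimensions is the trace of $c$ on
$V'\otimes V^*$. By the same theorem all traces of $c$ are real, so
$\tr_{V^*}(c)=\tr_V(c)$. This completes the proof.

\begin{thebibliography}{CMY}

\bibitem[A]{A} T. Arakawa, Drinfeld functor and finite-dimensional
representations of Yangian, Comm. Math. Phys. 205 (1999).

\bibitem[B]{B} A. Borel, Admissible representations of a semi-simple group over a
local field with vectors fixed under an Iwahori subgroup, Invent. Math. 35 (1976).

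\bibitem[BC]{BC} M. Brito and V. Chari, On dominant $\ell$-weights and maps
between Weyl modules for quantum affine $A_n$, arXiv:2504.19313.

\bibitem[C]{C} K. Y. Chan, Some methods of computing first extensions between
modules of graded Hecke algebras, Algebr. Represent. Theory 21 (2018).

\bibitem[CZ]{CZ} K. Y. Chan and P. Zhou, On Ext-groups between Arthur-type modules
of the graded Hecke algebras of type A, arXiv:2611.22961.

\bibitem[CM]{CM} V. Chari and A. Moura, Characters and blocks for
finite-dimensional representations of quantum affine algebras, Int. Math. Res.
Not. (2005).

\bibitem[CMY]{CMY} V. Chari, A. Moura and C. Young, Prime representations from a
homological perspective, Math. Z. 274 (2013).

\bibitem[CP1]{CP1} V. Chari and A. Pressley, Yangians and $R$-matrices, Enseign.
Math. 36 (1990).

\bibitem[CP2]{CP2} V. Chari and A. Pressley, Weyl modules for classical and quantum
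affine algebras, Represent. Theory 5 (2001).

\bibitem[D1]{D1} V. Drinfeld, Degenerate affine Hecke algebras and Yangians,
Funct. Anal. Appl. 20 (1986).

\bibitem[D2]{D2} V. Drinfeld, A new realization of Yangians and quantized affine
algebras, Soviet Math. Dokl. 36 (1988).

\bibitem[EM]{EM} P. Etingof and A. Moura, Elliptic central characters and blocks of
finite dimensional representations of quantum affine algebras, Represent. Theory
7 (2003).

\bibitem[FL]{FL} B. Feigin and S. Loktev, Multi-dimensional Weyl modules and
symmetric functions, Comm. Math. Phys. 251 (2004).

\bibitem[GL]{GL} H. Garland and J. Lepowsky, Lie algebra homology and the
Macdonald--Kac formulas, Invent. Math. 34 (1976).

\bibitem[GT]{GT} S. Gautam and V. Toledano Laredo, Yangians, quantum loop algebras,
and abelian difference equations, J. Amer. Math. Soc. 29 (2016).

\bibitem[JS]{JS} H. Jacquet and J. Shalika, The Whittaker models of induced
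representations, Pacific J. Math. 109 (1983).

\bibitem[K]{K} R. Kodera, Extensions between finite-dimensional simple modules over
a generalized current Lie algebra, Transform. Groups 15 (2010).

\bibitem[Ko]{Ko} B. Kostant, Powers of the Euler product and commutative
subalgebras of a Lie algebra, Invent. Math. 158 (2004).

\bibitem[L]{L} G. Lusztig, Affine Hecke algebras and their graded version,
J. Amer. Math. Soc. 2 (1989).

\bibitem[M]{M} A. Molev, Yangians and Classical Lie Algebras, Amer. Math. Soc.,
Providence, 2007.

\bibitem[OS]{OS} E. Opdam and M. Solleveld, Extensions of tempered
representations, Geom. Funct. Anal. 23 (2013).

\bibitem[R]{R} J. Rogawski, On modules over the Hecke algebra of a $p$-adic group,
Invent. Math. 79 (1985).

\bibitem[T]{T} V. Tarasov, Irreducible monodromy matrices for the $R$-matrix of the
XXZ model and local lattice quantum Hamiltonians, Theoret. Math. Phys. 63 (1985).

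\bibitem[Z]{Z} A. Zelevinsky, Induced representations of reductive $p$-adic groups
II, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).

\end{thebibliography}

\end{document}
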